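\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Optimal spectral bounds for vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the nontrivial spectrum of the normalised adjacency operator of a finite, non-bipartite, vertex-transitive graph of degree $d$ and vertex isoperimetric constant $h$ lies in $[-1+\frac{h^2}{4d},\,1-\frac{3h^2}{4d}]$. Both constants are optimal. When $h$ is below an absolute constant, we show that the smallest eigenvalue is at least $-1+\frac2d(1-\cos\frac{\pi h}{4+h})$, with equality precisely for odd cycles. The latter bound holds for all $h$ unless the multiplicity of the smallest eigenvalue lies between $3$ and $24$.
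\end{abstract}

\maketitle

\section{Introduction}

Throughout, a graph is finite, undirected and connected, has at least two vertices, and may have loops and multiple edges. For a $d$-regular graph $(V,E)$ on $n$ vertices, let $1=\mu_1>\mu_2\geq\dots\geq\mu_n$ be the eigenvalues of the normalised adjacency operator. The isoperimetric constant is
$$h=\min_{0<|A|\leq n/2}\frac{|\partial A|}{|A|},$$
where $\partial A$ is the set of vertices outside $A$ having a neighbour in $A$. A basic problem is to determine how far $h$ and $d$ keep the nontrivial eigenvalues $\mu_2,\dots,\mu_n$ from $1$ and from $-1$.

At the top of the spectrum, the discrete Cheeger inequality \cite{AM,Alon} gives $1-\mu_2\geq \frac{h^2}{2d(2+h^2)}$. At the bottom, there is no such bound for general non-bipartite regular graphs.

For non-bipartite Cayley graphs, Breuillard--Green--Guralnick--Tao \cite[Appendix E]{BGGT} showed that $1+\mu_n$ can be bounded below in terms of $h$ and $d$. Explicit bounds were given by Biswas \cite{Biswas} and Moorman--Ralli--Tetali \cite{MRT}. Biswas--Saha \cite{BS} treated non-bipartite vertex-transitive graphs, and placed their nontrivial spectrum in $(-1+\frac{h^4}{2^9d^{10}},1-\frac{h^2}{2d^2}]$. After an improvement by Saha \cite{Saha1}, Hu--Liu \cite{HL} obtained $1+\mu_n\geq ch^2/d$ for an absolute constant $c>0$. Comparisons of $1+\mu_n$ with $1-\mu_2$ were found by Li--Liu \cite{LL} and Saha \cite{Saha2}. Recently, Ding--Hu--Liu--Zhou \cite{DHLZ} proved that $1+\mu_n\geq\min\{\frac2d,\frac{1-\mu_2}4\}$, and that the order of $d$ in the bound of Hu--Liu cannot be improved. Combined with the Cheeger inequality, their result yields $1+\mu_n\geq\frac{h^2}{8d(2+h^2)}$. In this article, we determine the optimal constants.

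\begin{theorem}\label{Thm:Uniform}
Let $(V,E)$ be a non-bipartite, vertex-transitive graph of degree $d$ and isoperimetric constant $h$. Then
$$-1+\frac{h^2}{4d}\leq\mu_n\leq\mu_2\leq 1-\frac{3h^2}{4d}.$$
\end{theorem}

For the triangle, all these inequalities are equalities, so neither constant can be increased. For small $h$, more is true.

\begin{theorem}\label{Thm:Exact}
There is an absolute constant $h_0>0$ with the following property. Let $(V,E)$ be a non-bipartite, vertex-transitive graph of degree $d$ and isoperimetric constant $h$, which satisfies at least one of the following conditions.
\begin{enumerate}
\item $h\leq h_0$, or $h>1$.
\item The eigenspace of $\mu_n$ has a nonzero subspace, of dimension at most $2$ or at least $25$, which is invariant under a transitive group of automorphisms.
\end{enumerate}
Then
\begin{equation}\label{Eqn:Exact}
1+\mu_n\geq\frac2d\left(1-\cos\frac{\pi h}{4+h}\right),
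\end{equation}
and equality holds if and only if $(V,E)$ is an odd cycle.
\end{theorem}

\begin{corollary}\label{Cor:Limit}
Non-bipartite, vertex-transitive graphs satisfy $1+\mu_n\geq(\frac{\pi^2}{16}-O(h))\frac{h^2}{d}$, with an absolute implied constant. For each fixed $d\geq2$, there is a sequence of such graphs of degree $d$ with $h\to0$ and $d(1+\mu_n)/h^2\to\frac{\pi^2}{16}$.
\end{corollary}

Condition (2) holds whenever the multiplicity of $\mu_n$ is not between $3$ and $24$. It also holds whenever some transitive group has no real irreducible representation of dimension between $3$ and $24$. So \eqref{Eqn:Exact} is valid, without restriction on $h$, for the non-bipartite Cayley graphs of abelian groups, of dihedral groups, and of symmetric and alternating groups on at least $26$ letters.

We expect \eqref{Eqn:Exact} to hold for every non-bipartite, vertex-transitive graph, but we have not proved this. The remaining case is that $h_0<h\leq1$ and $\mu_n$ has multiplicity between $3$ and $24$. There, Theorem \ref{Thm:Uniform} gives \eqref{Eqn:Exact} up to a factor less than $\pi^2/4$. Our $h_0$ comes from Jordan's theorem and is very small; one may take $h_0=10^{-30}$.

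\section{Proof of the spectral bounds}

An eigenspace of a vertex-transitive graph maps the vertices to a sphere, and we find sets with small boundary by cutting this sphere with a random hyperplane, as in Goemans--Williamson \cite{GW}. Gaussian eigenfunctions of transitive graphs were used in this way, for independent sets, by Harangi--Vir\'ag \cite{HV}. For the eigenspace of $\mu_n$, we first pass to products of eigenfunctions. This step, and the division into cases by multiplicity, follow Li--Liu \cite{LL} and Ding--Hu--Liu--Zhou \cite{DHLZ}.

The main difficulty is that a random hyperplane need not bisect the vertex set. We control the imbalance in three ways. In general, the eigenvalue equation bounds it (Lemma \ref{Lem:Balance}). In large dimension, it is small by orthogonality. In bounded dimension, a large abelian subgroup provides maps to a circle whose level sets can be balanced using the group action. For the last step, we use the following result.

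\begin{theorem}[Jordan \cite{Jordan}]\label{Thm:Jordan}
There is an integer $J$ such that, for $k\leq24$, every finite subgroup of $O(k)$ has an abelian subgroup of index at most $J$.
\end{theorem}

We put $h_0=1/(700J)$. By Collins \cite{Collins}, finite subgroups of $O(25,\bbC)$ have abelian normal subgroups of index at most $26!$. So one may take $J=26!$, which gives $h_0>10^{-30}$.

In what follows, $(V,E)$ is vertex-transitive. Its adjacency matrix is symmetric, with nonnegative integer entries and row sums $d$, and sums over $y\sim x$ are taken with multiplicity. Uniform averages over $V$ are denoted by $\Ex_x$ and $\Ex_{x,y}$, and $t_\pm=\max\{\pm t,0\}$. We write
$$\gamma=d(1-\mu_2),\qquad\delta=d(1+\mu_n).$$
Whenever $\delta$ is discussed, the graph is non-bipartite, so that $\delta>0$.

\subsection{Eigenmaps}

Let $\calG$ be a transitive group of automorphisms. Let $W$ be a nonzero $\calG$-invariant subspace of the eigenspace of the adjacency matrix for an eigenvalue $\lambda\neq d$. Choose a basis $f_1,\dots,f_k$ of $W$ which is orthonormal for $\Ex_x$. We call $F=k^{-1/2}(f_1,\dots,f_k)\colon V\to\bbR^k$ an \emph{eigenmap of dimension $k$}. There is a homomorphism $R\colon\calG\to O(k)$ with $F(gx)=R(g)F(x)$. Hence $|F|$ is constant, and the fibres of $F$ have equal size. We have
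\begin{equation}\label{Eqn:Eigenmap}
|F(x)|=1,\quad \sum_{y\sim x}F(y)=\lambda F(x),\quad \Ex_xF(x)=0,\quad \Ex_x|\ip{F(x)}{w}|^2=\frac{|w|^2}k\quad(w\in\bbC^k).
\end{equation}
If $k=1$, then $F=\pm1$, so $d-\lambda$ and $d+\lambda$ are even integers.

If $\lambda=d\mu_n$, let $\theta_{xy}\in[0,\pi]$ be the angle between $F(x)$ and $-F(y)$. Then, for every $x$,
\begin{equation}\label{Eqn:Delta}
\sum_{y\sim x}(1-\cos\theta_{xy})=\delta.
\end{equation}
If moreover $k\geq2$, define a map into the symmetric matrices, with the trace inner product, by
\begin{equation}\label{Eqn:Square}
\Phi(x)=\sqrt{\tfrac k{k-1}}\left(F(x)F(x)^{\mathsf T}-\tfrac1kI\right),\qquad\text{so that}\quad \ip{\Phi(x)}{\Phi(y)}=\frac{k\cos^2\theta_{xy}-1}{k-1}.
\end{equation}
It takes unit values and has mean zero. The variational characterisation of $\gamma$ gives
\begin{equation}\label{Eqn:Compare}
\gamma\leq\Ex_x\sum_{y\sim x}\bigl(1-\ip{\Phi(x)}{\Phi(y)}\bigr)=\frac k{k-1}\Ex_x\sum_{y\sim x}\sin^2\theta_{xy}\leq\frac{2k}{k-1}\,\delta.
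\end{equation}
This inequality is also a consequence of \cite[Theorem 1.1]{DHLZ}.

\begin{lemma}\label{Lem:Small}
\leavevmode
\begin{enumerate}
\item If $h>1$, then $h\leq2$, $\gamma\geq3$ and $\delta\geq1$. If $h=2$ and $\delta=1$, the graph is the triangle.
\item If $n$ is odd and $n\leq13$, then $\gamma\geq\frac34h^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d'$ be the degree of the underlying simple graph. Its Laplacian is dominated by that of $(V,E)$. On functions of mean zero, it equals $nI$ minus the Laplacian of the complement, and the latter has norm at most $2(n-1-d')$. This gives Fiedler's bound \cite{Fiedler}
\begin{equation}\label{Eqn:Fiedler}
\gamma\geq2d'+2-n.
\end{equation}

(1) If $h>1$, then $n$ is odd and $\partial A=V\setminus A$ whenever $|A|=\frac{n-1}2$. Hence $h\leq\frac{n+1}{n-1}\leq2$, and no vertex is non-adjacent to $\frac{n-1}2$ others. So $d'\geq\frac{n+1}2$. It follows that $\gamma\geq3$, and that there is a triangle $xyz$. Adding \eqref{Eqn:Delta} at its three vertices, we get
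$$3\delta\geq3+|F(x)+F(y)+F(z)|^2\geq3.$$
If $h=2$, then $n=3$. If the adjacency matrix has off-diagonal entries $a\geq1$ and diagonal entries $l$, then $\delta=a+2l$. So $\delta=1$ only for the triangle.

(2) By (1), we may assume that $h\leq1$. Note that $d'$ is even. If $d'=2$, then $h=\frac4{n-1}$ and $\gamma\geq4\sin^2\frac\pi n\geq\frac{12}{(n-1)^2}$. If $d'\geq4$ and $n\leq9$, then $\gamma\geq1$ by \eqref{Eqn:Fiedler}. If $d'\geq4$ and $n\in\{11,13\}$, then $n$ is prime. So the graph is a circulant with at least two pairs of generators, and $\gamma\geq4\sin^2\frac\pi n+4\sin^2\frac{2\pi}n>1$.
\end{proof}

\subsection{Random hyperplanes and the upper spectral gap}

Given a map $\Phi$ from $V$ to the unit sphere of a Euclidean space, let $\alpha_{xy}$ be the angle between $\Phi(x)$ and $\Phi(y)$. Define $\Theta,\sigma\geq0$ by
$$\Theta^2=\Ex_x\sum_{y\sim x}\alpha_{xy}^2,\qquad\sigma^2=\Ex_{x,y}\left(1-\frac2\pi\alpha_{xy}\right).$$
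The next proof shows that the last average is nonnegative.

\begin{lemma}\label{Lem:Round}
Let $\nu=0$ if $n$ is even, and $\nu=1/n$ if $n$ is odd. Then
$$0.51\,\Theta\geq h\cdot\max\left\{(1-\sigma)\frac{2+h}{2+2h},\ 1-(\sigma+\nu)\frac{1+h}{2h}\right\}.$$
\end{lemma}

\begin{proof}
Let $X_x$ be the inner product of $\Phi(x)$ with a standard Gaussian vector, and let $A=\{x:X_x>0\}$. We estimate $S=\Ex|\partial A|/n$ from both sides.

Let $\phi$ be the standard normal density, and let $\psi(z)=\int_z^\infty\phi$. We claim that
$$M:=\max_{z>0}z\bigl(\phi(z)-z\psi(z)\bigr)<0.102.$$
The function to be maximised has derivative $\phi-2z\psi$, and $z\psi/\phi=\int_0^\infty e^{-t-t^2/2z^2}dt$ is increasing. At $z=0.615$, we have $\phi<0.3303$ and $2z\psi>0.331$. So the maximum is attained at some $z_0<0.615$, and $M=z_0\phi(z_0)/2<0.615\cdot0.3303/2$, which proves the claim.

For $\beta>0$, we have
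$$\bbP(x\in\partial A)\leq\frac\beta{\sqrt{2\pi}}+\sum_{y\sim x}\bbP(X_x<-\beta,\ X_y>0).$$
Put $\alpha=\alpha_{xy}$; terms with $\alpha=0$ vanish. In polar coordinates, $(X_x,X_y)$ is distributed as $(-\xi\sin u,\xi\sin(\alpha-u))$, where $u$ is a uniform angle and $\xi$ is independent of $u$, with $\bbP(\xi>t)=e^{-t^2/2}$. With $z=\beta/\alpha$, it follows that
\begin{align*}
\bbP(X_x<-\beta,\ X_y>0)&=\frac1{2\pi}\int_0^\alpha e^{-\beta^2/(2\sin^2u)}du\leq\frac1{2\pi}\int_0^\alpha e^{-\beta^2/(2u^2)}du\\
&=\frac{\alpha^2}{\beta\sqrt{2\pi}}\,z\bigl(\phi(z)-z\psi(z)\bigr)\leq\frac{M\alpha^2}{\beta\sqrt{2\pi}}.
\end{align*}
Averaging over $x$ and optimising $\beta$, we obtain $S\leq\sqrt{2M/\pi}\,\Theta\leq0.255\,\Theta$.

For the lower bound, put $D=|2|A|/n-1|$. Since $X_x$ and $X_y$ have opposite signs with probability $\alpha_{xy}/\pi$, we have $\Ex D^2=\sigma^2$, and so $\Ex D\leq\sigma$. Label $A$ and its complement as $A',A''$, with $|A'|=n(1-D)/2$. Since $A$ and its complement have the same distribution,
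$$2nS=\Ex(|\partial A'|+|\partial A''|).$$
We have $|\partial A'|\geq h|A'|$, and we bound $|\partial A''|$ in two ways. First, the set $B=A'\setminus\partial A''$ satisfies $\partial B\subseteq\partial A''$. So $|\partial A''|\geq h|B|$, which gives $|\partial A''|\geq\frac h{1+h}|A'|$. Second, $A''$ has a subset of size $\lfloor n/2\rfloor=n(1-\nu)/2$, so $|A''|+|\partial A''|\geq(1+h)n(1-\nu)/2$. Consequently,
$$\frac{|\partial A'|+|\partial A''|}n\geq\max\left\{h(1-D)\frac{2+h}{2+2h},\ h-(D+\nu)\frac{1+h}2\right\}.$$
Taking expectations completes the proof.
\end{proof}

We shall use that, for $\alpha\in[0,\pi]$ with $1-\cos\alpha\leq r\leq\frac34$,
\begin{equation}\label{Eqn:Trig}
\frac{\alpha/2}{\sin(\alpha/2)}\leq1+\frac r9,\qquad\frac\alpha2\cot\frac\alpha2\geq1-\frac r5.
\end{equation}
Indeed, $\frac{\alpha/2}{\sin(\alpha/2)}-1$ and $1-\frac\alpha2\cot\frac\alpha2$ are power series in $1-\cos\alpha$ with nonnegative coefficients and no constant term. At $1-\cos\alpha=\frac34$, their values are less than $0.0763$ and $0.1492$ respectively.

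The next lemma is a discrete relative of the one-dimensional comparison arguments for eigenfunctions on manifolds (cf.\ \cite{Kroger}).

\begin{lemma}\label{Lem:Balance}
Let $\Phi$ be an eigenmap of dimension $k\geq2$ for the eigenvalue $d\mu_2$. If $r=\max_{x\sim y}(1-\cos\alpha_{xy})$ is at most $\frac34$, then $\sigma^2\leq\frac1{30}+\frac r{14}$.
\end{lemma}

\begin{proof}
Fix a vertex $o$ and put $\rho_x=\alpha_{ox}$. If $\rho_x=\pi$ for some $x$, then $\Phi(V)=-\Phi(V)$ by transitivity, and $\sigma=0$. So assume that $\rho_x<\pi$ for all $x$. For $u\in[0,\pi)$, define
$$Q(u)=\frac{29}{30}u-\frac{u^2}\pi,\qquad L(u)=Q'(u),\qquad w(u)=\frac{Q(u)}{\sin u},$$
with $w(0)=\frac{29}{30}$. By transitivity, $\Ex_xL(\rho_x)=\sigma^2-\frac1{30}$.

We first check that
\begin{equation}\label{Eqn:wL}
w(u)\cos u\geq L(u).
\end{equation}
The function $P=Q\cos u-L\sin u$ vanishes at $0$ and has derivative $(\frac2\pi-Q)\sin u$. So its minimum is attained at $0$ or at the larger root $u_0=2.0712\ldots$ of $Q=\frac2\pi$. We have
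$$\pi P(u_0)=2\cos u_0+\sqrt{(29\pi/30)^2-8}\,\sin u_0>0.01.$$
Thus $P\geq0$, and \eqref{Eqn:wL} follows.

By \eqref{Eqn:Eigenmap}, $\sum_{y\sim x}(\cos\rho_y-\cos\alpha_{xy}\cos\rho_x)=0$ for every $x$. Multiplying by $w(\rho_x)$, summing over $x$ and symmetrising, we get $\sum_x\sum_{y\sim x}T_{xy}=0$, where
$$T_{xy}=w(u)(\cos v-\cos\alpha\cos u)+w(v)(\cos u-\cos\alpha\cos v)$$
with $u=\rho_x$, $v=\rho_y$ and $\alpha=\alpha_{xy}$. Put $\beta=|v-u|$, so that $\beta\leq\alpha$. The addition formulae, the linearity of $L$ and \eqref{Eqn:wL} give
\begin{align*}
T_{xy}&=\sin(v-u)\bigl(Q(v)-Q(u)\bigr)+(\cos\beta-\cos\alpha)\bigl(w(u)\cos u+w(v)\cos v\bigr)\\
&\geq B_{xy}\bigl(L(u)+L(v)\bigr),\qquad\text{where }B_{xy}=\tfrac\beta2\sin\beta+\cos\beta-\cos\alpha.
\end{align*}
Since $B_{xy}=B_{yx}$, we conclude that $\sum_xL(\rho_x)\sum_{y\sim x}B_{xy}\leq0$.

The expression $B_{xy}$ is decreasing in $\beta\in[0,\alpha]$, so it lies between $\frac\alpha2\sin\alpha$ and $1-\cos\alpha$. We have $\sum_{y\sim x}(1-\cos\alpha_{xy})=\gamma$. So \eqref{Eqn:Trig} yields $(1-\frac r5)\gamma\leq\sum_{y\sim x}B_{xy}\leq\gamma$. Hence $(1-\frac r5)\Ex_xL(\rho_x)_+\leq\Ex_xL(\rho_x)_-$, that is,
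$$\sigma^2-\frac1{30}\leq\frac r5\,\Ex_xL(\rho_x)_+.$$
Finally, $L(u)_+\leq(\cos u)_+$. By \eqref{Eqn:Eigenmap}, $\cos\rho_x$ has mean $0$ and mean square $1/k$. So $\Ex_xL(\rho_x)_+\leq\frac1{2\sqrt k}<\frac5{14}$.
\end{proof}

\begin{theorem}\label{Thm:Upper}
Every vertex-transitive graph satisfies $\gamma\geq\frac34h^2$.
\end{theorem}

\begin{proof}
By Lemma \ref{Lem:Small}, we may assume that $h\leq1$, and that $n$ is even or $n\geq15$. Suppose that $\gamma<\frac34h^2$. Let $\Phi$ be an eigenmap for $d\mu_2$. Since $0<\gamma<2$, its dimension is at least $2$.

Let $r$ be as in Lemma \ref{Lem:Balance}. Then $r\leq\gamma$. The edges with $1-\cos\alpha_{xy}=r$ form a regular spanning subgraph without loops. If $n$ is odd, this subgraph has even degree, and so $r\leq\gamma/2$. Thus $r\leq\tau h^2$ and $\nu\leq\nu_0$, where $(\tau,\nu_0)=(\frac34,0)$ for even $n$, and $(\tau,\nu_0)=(\frac38,\frac1{15})$ for odd $n$. By \eqref{Eqn:Trig} and Lemma \ref{Lem:Balance},
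$$0.51\,\Theta\leq0.51\sqrt{2\gamma}\left(1+\frac r9\right)<\frac{5h}8\left(1+\frac{\tau h^2}9\right),\qquad\sigma\leq s(h):=\sqrt{\frac1{30}+\frac{\tau h^2}{14}}.$$
So Lemma \ref{Lem:Round} shows that both of
\begin{align*}
P_1(h)&=(1-s(h))\frac{2+h}{2+2h}-\frac58\left(1+\frac{\tau h^2}9\right),\\
P_2(h)&=1-(s(h)+\nu_0)\frac{1+h}{2h}-\frac58\left(1+\frac{\tau h^2}9\right)
\end{align*}
are negative. On $(0,1]$, the function $P_1$ is decreasing. The function $P_2$ is concave, since $s(h)$, $s(h)/h$ and $1/h$ are convex. Direct evaluation gives
$$\begin{array}{c|c|ccc}
n&h_1&P_1(h_1)&P_2(h_1)&P_2(1)\\\hline
\text{even}&1/2&>0.015&>0.037&>0.028\\
\text{odd}&5/8&>0.003&>0.006&>0.037
\end{array}$$
Hence $P_1>0$ on $(0,h_1]$ and $P_2>0$ on $[h_1,1]$, a contradiction.
\end{proof}

\subsection{The lower spectral gap}

In this subsection, we assume that $0<\delta<1$, and write $\delta=2-2\cos\theta$ with $0<\theta<\pi/3$. Then $\sqrt\delta\leq\theta$, and \eqref{Eqn:Exact} is equivalent to
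\begin{equation}\label{Eqn:Goal}
h\leq\frac{4\theta}{\pi-\theta}.
\end{equation}
Let $F$ be an eigenmap of dimension $k$ for $d\mu_n$. Since $\delta$ is not an even integer, $k\geq2$. By \eqref{Eqn:Delta}, $\theta_{xy}<\pi/2$ for all $x\sim y$. In particular, there are no loops.

\begin{proposition}\label{Prop:Large}
If $k\geq25$, then \eqref{Eqn:Goal} holds strictly.
\end{proposition}

\begin{proof}
We apply Lemma \ref{Lem:Round} to the map $\Phi$ of \eqref{Eqn:Square}. The quantity $s_{xy}=\ip{\Phi(x)}{\Phi(y)}$ has mean zero, and $s_{xy}\leq\cos^2\theta_{xy}$. Since $\arcsin s-s\leq(\frac\pi2-1)s_+$ on $[-1,1]$,
$$\sigma^2=\frac2\pi\Ex_{x,y}(\arcsin s_{xy}-s_{xy})\leq\left(1-\frac2\pi\right)\Ex_{x,y}\cos^2\theta_{xy}=\frac{1-2/\pi}k.$$
So $\sigma<0.121$.

Next, $\sin(\alpha_{xy}/2)=\kappa\sin\theta_{xy}$, where $\kappa^2=\frac k{2(k-1)}\leq\frac34$. For $t\in[0,\pi/2]$, we have $\arcsin(\kappa\sin t)\leq2\kappa\sin(t/2)$. This follows by comparing derivatives, because with $c=\cos t$,
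$$\frac{1+c}2\left(1-\frac34(1-c^2)\right)-c^2=\frac{(1-c)^2(1+3c)}8\geq0.$$
Hence $\alpha_{xy}^2\leq8\kappa^2(1-\cos\theta_{xy})$ for $x\sim y$, and $\Theta^2\leq\frac{4k}{k-1}\delta\leq\frac{25}6\theta^2$. Since $\frac{(2+h)(4+h)}{1+h}=(1+h)+4+\frac3{1+h}\geq4+2\sqrt3$, Lemma \ref{Lem:Round} gives
$$1.042\,\theta\geq0.879\,h\,\frac{2+h}{2+2h}\geq0.879\,(2+\sqrt3)\frac h{4+h}.$$
Thus $\theta>3.148\frac h{4+h}>\frac{\pi h}{4+h}$.
\end{proof}

In low dimension, we cut a circle instead of a sphere.

\begin{lemma}\label{Lem:Circle}
Let $q\geq2$, and let $\zeta\colon V\to\bbR/2\pi\bbZ$ satisfy $|\zeta^{-1}(u+2\pi/q)|=|\zeta^{-1}(u)|$ for all $u$. Suppose that $a_x,b_x\geq0$ are such that $\zeta(y)\in\zeta(x)+[-b_x,a_x]$ whenever $y\sim x$. Then
$$h\leq\frac q{2\pi\lfloor q/2\rfloor}\,\Ex_x(a_x+b_x).$$
\end{lemma}

\begin{proof}
Let $I$ be a uniformly random half-open arc of length $2\pi\lfloor q/2\rfloor/q$, and let $A=\zeta^{-1}(I)$. Then $|A|=n\lfloor q/2\rfloor/q$ for every $I$. If $x\in\partial A$, then $I$ begins in $\zeta(x)+[0,a_x]$ or ends in $\zeta(x)+[-b_x,0]$. This has probability at most $(a_x+b_x)/2\pi$.
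\end{proof}

\begin{proposition}\label{Prop:Two}
If $k=2$, then \eqref{Eqn:Goal} holds, and it is strict unless the graph is an odd cycle.
\end{proposition}

\begin{proof}
Identify $\bbR^2$ with $\bbC$, and put $\zeta=\arg F^2$. For $y\sim x$, write $F(y)=-F(x)e^{i\vartheta_{xy}}$, where $|\vartheta_{xy}|=\theta_{xy}<\pi/2$. The increment of $\zeta$ along this edge is $2\vartheta_{xy}$. By \eqref{Eqn:Eigenmap}, $\sum_{y\sim x}\sin\vartheta_{xy}=0$. As $\delta>0$, both $a_x=\max_{y\sim x}2\vartheta_{xy}$ and $b_x=\max_{y\sim x}(-2\vartheta_{xy})$ are positive. By \eqref{Eqn:Delta} and the strict convexity of $1-\cos t$ on $[0,\pi/2]$,
\begin{equation}\label{Eqn:ab}
a_x+b_x\leq4\theta.
\end{equation}
Equality requires that exactly two edges at $x$ have nonzero increments, equal to $2\theta$ and $-2\theta$.

The group $\calG$ acts by isometries of the circle, transitively on $\zeta(V)$, and the fibres of $\zeta$ have a common size $m$. So the gaps between consecutive points of $\zeta(V)$ are either all equal, or alternate between two different lengths. Define $q=|\zeta(V)|$ in the first case, and $q=|\zeta(V)|/2$ in the second. Then $\zeta(V)$ is invariant under rotation by $2\pi/q$. Moreover $q\geq2$, since $\Ex_xF(x)^2=0$ by \eqref{Eqn:Eigenmap}.

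Suppose first that $\theta<\pi/q$, so that $a_x+b_x<4\pi/q$ for all $x$. Then the gaps must alternate, and the arc $\zeta(x)+[-b_x,a_x]$ covers at most three gaps, at least one on each side of $\zeta(x)$. If it covered three, then $x$ would have a neighbour $y$ two gaps away, say in the forward direction. An automorphism in $\calG$ taking $y$ to $x$ acts as a rotation, because the two gap lengths differ. It takes $x$ to a neighbour of $x$ two gaps away in the backward direction, which is impossible. So the arc covers exactly two gaps, and $a_x+b_x=2\pi/q$. The union of $q$ consecutive fibres has $n/2$ vertices and at most $2m$ boundary vertices. Hence $h\leq2/q\leq4\theta/\pi$, and \eqref{Eqn:Goal} is strict.

Suppose now that $\theta\geq\pi/q$. Lemma \ref{Lem:Circle} and \eqref{Eqn:ab} give
$$h\leq\frac{4\theta}{\pi-\pi/q}\leq\frac{4\theta}{\pi-\theta}.$$
If equality holds throughout, then $q$ is odd, $\theta=\pi/q$, $h=\frac4{q-1}$, and \eqref{Eqn:ab} is an equality for every $x$. By connectedness, $\zeta(V)$ is a regular $q$-gon. Each vertex has exactly one edge to each of the two adjacent fibres, and its other edges stay in its own fibre. If $m\geq2$, let $A$ consist of $\frac{q-1}2$ consecutive fibres and one vertex of the next. Then $|A|\leq n/2$ and $|\partial A|\leq m+(m-1)+1$, so $h<\frac4{q-1}$, a contradiction. So $m=1$. As there are no loops, the graph is the $q$-cycle.
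\end{proof}

\begin{proposition}\label{Prop:Middle}
If $3\leq k\leq24$ and $\sqrt\delta\leq h_0$, then $h<4\theta/\pi$.
\end{proposition}

\begin{proof}
By Theorem \ref{Thm:Jordan}, $\calG$ has a subgroup $\calH$ of index at most $J$ such that $R(\calH)$ is abelian. It has at most $J$ orbits on $V$. Let $w\in\bbC^k$ be a common unit eigenvector of $R(\calH)$. The function $|\ip{F(x)}w|$ is constant on the orbits of $\calH$. Along an edge $xy$, it changes by at most $|F(x)+F(y)|\leq\sqrt{2\delta}$. By connectedness, any two of its values differ by at most $J\sqrt{2\delta}<0.01/\sqrt k$. Since its mean square is $1/k$,
\begin{equation}\label{Eqn:Modulus}
|\ip{F(x)}w|\geq0.99/\sqrt k\qquad(x\in V).
\end{equation}
In particular, every common eigenspace of $R(\calH)$ is a line, since a larger one would contain a unit vector orthogonal to $F(x)$. So the coordinates $z_1,\dots,z_k$ of $F$ in an orthonormal eigenbasis satisfy $z_j(gx)=\chi_j(g)z_j(x)$ for $g\in\calH$, where $\chi_1,\dots,\chi_k$ are distinct characters.

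For $y\sim x$, let $\omega_j=\omega_j(x,y)\in(-\pi,\pi]$ be the argument of $-z_j(y)/z_j(x)$. Then
$$|z_j(x)+z_j(y)|^2\geq4|z_j(x)||z_j(y)|\sin^2(\omega_j/2).$$
By \eqref{Eqn:Delta} and \eqref{Eqn:Modulus}, we get $\sum_{y\sim x}\sum_j4\sin^2(\omega_j/2)\leq2k\delta/0.98$. The right side is at most $10^{-4}$. So all $|\omega_j|$ are less than $0.011$, and
\begin{equation}\label{Eqn:Omega}
\sum_{y\sim x}\sum_j\omega_j^2\leq2.05\,k\delta\qquad(x\in V).
\end{equation}
The sum of $(\omega_j-\omega_l)^2$ over the $k(k-1)$ ordered pairs $j\neq l$ is at most $2k\sum_j\omega_j^2$. So some pair satisfies
$$\Ex_x\sum_{y\sim x}(\omega_j-\omega_l)^2\leq\frac{4.1\,k}{k-1}\,\delta\leq6.15\,\delta.$$

Put $\zeta=\arg(z_j\overline{z_l})$, and let $q\geq2$ be the order of the character $\chi_j\overline{\chi_l}$. The distribution of $\zeta$ is invariant under rotation by $2\pi/q$. The increments of $\zeta$ along edges are $\omega_j-\omega_l$. Let $a_x$ and $b_x$ be the largest positive and negative parts of the increments at $x$. By the Cauchy--Schwarz inequality,
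$$\Ex_x(a_x+b_x)\leq\sqrt{12.3\,\delta}<3.51\,\theta.$$

It remains to see that $q$ is large. The map $\zeta$ takes at most $qJ$ values, two of which are at distance at least $2\pi/3$. By \eqref{Eqn:Omega}, each increment has size at most $\sqrt{4.1k\delta}<\frac1{70J}$. Connectedness gives $\frac{qJ}{70J}\geq\frac{2\pi}3$, so $q>140$. Lemma \ref{Lem:Circle} now yields $h\leq\frac q{q-1}\cdot\frac{3.51\,\theta}\pi<\frac{4\theta}\pi$.
\end{proof}

\subsection{Conclusion}

Recall from Lemma \ref{Lem:Small} that $h\leq2$ in all cases.

\begin{proof}[Proof of Theorem \ref{Thm:Uniform}]
The bound for $\mu_2$ is Theorem \ref{Thm:Upper}. It remains to show that $\delta\geq h^2/4$, and this is clear if $\delta\geq1$. Let $\delta<1$, and let $k\geq2$ be the multiplicity of $\mu_n$. If $k\geq3$, then $\delta\geq\gamma/3\geq h^2/4$ by \eqref{Eqn:Compare} and Theorem \ref{Thm:Upper}. If $k=2$, then Proposition \ref{Prop:Two} gives
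$$\sqrt\delta\geq2\sin\frac{\pi h}{2(4+h)}\geq\frac h2.$$
The last inequality holds because the middle term is concave in $h$, and agrees with $h/2$ at $h=0$ and $h=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Exact}]
The odd cycle on $n$ vertices has $h=\frac4{n-1}$ and $\mu_n=-\cos\frac\pi n$, so it gives equality.

We have $2-2\cos\frac{\pi h}{4+h}\leq1$, with equality only for $h=2$. So if $\delta\geq1$, then \eqref{Eqn:Exact} holds, and by Lemma \ref{Lem:Small} equality occurs only for the triangle. By the same lemma, this covers the case $h>1$.

Let $\delta<1$. Under condition (2), Propositions \ref{Prop:Large} and \ref{Prop:Two} give the result. We are left with the case that $h\leq h_0$ and the multiplicity of $\mu_n$ is between $3$ and $24$. If $\theta\leq\frac{\pi h}{4+h}$, then $\sqrt\delta\leq\theta<\frac{\pi h}4<h_0$. Proposition \ref{Prop:Middle} then gives $\theta>\frac{\pi h}4$, a contradiction. So \eqref{Eqn:Exact} holds strictly in this case.
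\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Limit}]
The first assertion follows from Theorem \ref{Thm:Exact}; for $h>h_0$, it is trivial once the implied constant is large. For $d=2$, the odd cycles prove the second assertion.

Let $d\geq3$ and $m=2(d-2)$, and let $q\geq4m$ be odd. The Cartesian product of the $q$-cycle with $K_{d-2,d-2}$ is non-bipartite and vertex-transitive of degree $d$. It has $\delta=2-2\cos\frac\pi q\leq\pi^2/q^2$ and $h\leq\frac4{q-1}$. By the first assertion, it suffices to show that $h\geq4/q$.

Let $0<|A|\leq qm/2$ and $B=V\setminus(A\cup\partial A)$. Call the $q$ copies of $K_{d-2,d-2}$ layers. A layer contained in neither $A$ nor $B$ meets $\partial A$, since it is connected. If no layer lies in $A$, then $|\partial A|\geq|A|/m$. If no layer lies in $B$, then $|\partial A|\geq q/2\geq2m$. If some layer lies in $A$ and another in $B$, then each of the $m$ copies of the cycle meets $\partial A$ at least twice, so $|\partial A|\geq2m$. In all cases, $|\partial A|\geq4|A|/q$.
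\end{proof}

\begin{thebibliography}{99}

\bibitem{Alon} N. Alon, \emph{Eigenvalues and expanders}, Combinatorica \textbf{6} (1986), 83--96.

\bibitem{AM} N. Alon and V. D. Milman, \emph{$\lambda_1$, isoperimetric inequalities for graphs, and superconcentrators}, J. Combin. Theory Ser. B \textbf{38} (1985), 73--88.

\bibitem{Biswas} A. Biswas, \emph{On a Cheeger type inequality in Cayley graphs of finite groups}, European J. Combin. \textbf{81} (2019), 298--308.

\bibitem{BS} A. Biswas and J. P. Saha, \emph{A spectral bound for vertex-transitive graphs}, arXiv:2104.09894. Expanded version: \emph{A spectral bound for vertex-transitive graphs and their spanning subgraphs}, Algebr. Comb. \textbf{6} (2023), 689--706.

\bibitem{BGGT} E. Breuillard, B. Green, R. Guralnick and T. Tao, \emph{Expansion in finite simple groups of Lie type}, J. Eur. Math. Soc. \textbf{17} (2015), 1367--1434.

\bibitem{Collins} M. J. Collins, \emph{On finite subgroups of the classical groups}, J. Group Theory \textbf{18} (2015), 511--534.

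\bibitem{DHLZ} Y. Ding, C. Hu, S. Liu and C. Zhou, \emph{Comparing lower and upper spectral gaps of nonnegative symmetric matrices}, arXiv:2611.24742.

\bibitem{Fiedler} M. Fiedler, \emph{Algebraic connectivity of graphs}, Czechoslovak Math. J. \textbf{23} (1973), 298--305.

\bibitem{GW} M. X. Goemans and D. P. Williamson, \emph{Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming}, J. ACM \textbf{42} (1995), 1115--1145.

\bibitem{HV} V. Harangi and B. Vir\'ag, \emph{Independence ratio and random eigenvectors in transitive graphs}, arXiv:1308.5173.

\bibitem{HL} C. Hu and S. Liu, \emph{Vertex isoperimetry on signed graphs and spectra of non-bipartite Cayley and Cayley sum graphs}, arXiv:2306.05306.

\bibitem{Jordan} C. Jordan, \emph{M\'emoire sur les \'equations diff\'erentielles lin\'eaires \`a int\'egrale alg\'ebrique}, J. Reine Angew. Math. \textbf{84} (1878), 89--215.

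\bibitem{Kroger} P. Kr\"oger, \emph{On the spectral gap for compact manifolds}, J. Differential Geom. \textbf{36} (1992), 315--330.

\bibitem{LL} W. Li and S. Liu, \emph{On the nontrivial extremal eigenvalues of graphs}, arXiv:2310.17520.

\bibitem{MRT} N. Moorman, P. Ralli and P. Tetali, \emph{On the bipartiteness constant and expansion of Cayley graphs}, European J. Combin. \textbf{103} (2022).

\bibitem{Saha1} J. P. Saha, \emph{A Cheeger inequality for the lower spectral gap}, arXiv:2306.04436.

\bibitem{Saha2} J. P. Saha, \emph{On the spectral gap of Cayley graphs}, arXiv:2312.06604.

\end{thebibliography}

\end{document}
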